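\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\title{On determinism and well-posedness for interacting fields\\ in multiple time dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Craig and Weinstein proved that a nonlocal constraint makes the Cauchy problem for the linear ultrahyperbolic equation well-posed. We extend their theorem, in every signature, to self-interactions whose order lies above the Strauss exponent and up to the conformal one, and to smooth interactions of any higher order. The linear constraint is deformed into an invariant Lipschitz graph. On it, small solutions exist globally, scatter, and are Lipschitz functions of their data, uniformly in time. The Strauss exponent cannot be lowered: below it, for the interaction $|u|^p$, no solution stays close to a nonzero free wave. Uniqueness and stability hold for dispersive solutions of any size. The proofs rest on an extension of the weighted Strichartz estimate of Georgiev, Lindblad and Sogge to arbitrary signature.

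\medskip\noindent\textbf{Keywords:} ultrahyperbolic equation, nonlocal constraint, Strauss exponent
\end{abstract}

\section{Introduction}

The field equation
\begin{equation}\label{eq}
\triangle_xu-\triangle_yu+F(u)=0,\qquad (x,y)\in\R^{d_1}\times\R^{d_2},
\end{equation}
is the simplest model of a self-interacting field with $d_1$ space and $d_2$ time dimensions. For $d_2\ge2$ its Cauchy problem is ill-posed even when $F=0$, and this has been used as an argument against theories with several times (Tegmark 1997). Craig \& Weinstein (2009) met the argument in the case of free fields. Once the growing Fourier modes are excluded by a nonlocal constraint, solutions exist for all time and are Lipschitz functions of their Cauchy data, uniformly in time.

An interaction does not respect this constraint. Products of permitted modes contain forbidden ones, whose growth rates are unbounded. These rates also accumulate at zero, so there is no spectral gap on which to base a center manifold theorem. Our purpose is to decide whether a corrected constraint exists nonetheless. We find that the answer depends on the order $p$ of the interaction and on the total dimension $n=d_1+d_2$. The dividing value is the \emph{Strauss exponent} $p_S$, the positive root of
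\[
(n-2)p^2-np-2=0 .
\]
It is smaller than the conformal exponent $p_c=(n+2)/(n-2)$.

The subsequent work on well-posedness for this equation that we know of is linear. It includes that of Demchenko (2022, 2024) on asymptotics and scattering, and that of Jena (2024) on uniqueness with lower order terms. For one time dimension, the role of $p_S$ was discovered by John (1979) and conjectured in general by Strauss (1981). Blow-up below it in all dimensions is due to Sideris (1984). Existence for $p_S<p\le p_c$ is due to Georgiev, Lindblad \& Sogge (1997), whose weighted estimate was developed further by Tataru (2001) and by D'Ancona, Georgiev \& Kubo (2001). Those estimates concern the retarded fundamental solution, which does not exist when $d_1,d_2\ge2$. At $p=p_c$, unweighted estimates are available in every signature (Strichartz 1977; Kenig, Ruiz \& Sogge 1987), and our construction then combines them with the Lyapunov--Perron method. Most of the new analysis concerns the range $p_S<p<p_c$.

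Throughout, $d_1\ge1$ and $d_2\ge2$. We write $z=(x,y)$ and $y=(t,y')$, take $t$ as the evolution variable, and pose data on $N=\{t=0\}$. Set
\[
Q=|x|^2-|y|^2,\qquad Q'=|x|^2-|y'|^2,\qquad P=\triangle_y-\triangle_x ,
\]
so that \eqref{eq} reads $Pu=F(u)$. Unless something else is said, we assume that
\begin{equation}\label{F}
F\in C^1(\R;\R),\qquad F(0)=0,\qquad |F'(u)|\le C|u|^{p-1},\qquad p_S<p\le p_c .
\end{equation}
The sign of $F$ plays no role.

Section 2 states the existence and stability theorems, with a corollary in Sobolev spaces for smooth interactions of higher order. Section 3 contains the linear estimates, and section 4 constructs the constraint. In section 5 we show that $p_S$ cannot be lowered and that existence requires small data. In section 6 we remove the smallness assumption from uniqueness and stability. We do not decide the borderline case $p=p_S$, and we do not treat nonsmooth interactions that grow faster than $|u|^{p_c}$.

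\section{The nonlinear Cauchy problem}

Let a hat denote the unitary Fourier transform $(x,y')\to(\xi,\eta')$, and put $A=|\xi|^2-|\eta'|^2$, so that $P=\partial_t^2+A$. Write $\omega=\sqrt A$ on $\{A>0\}$ and $\lambda=\sqrt{-A}$ on $\{A<0\}$. Our phase space $Y$ consists of the pairs $\phi=(\phi_0,\phi_1)$ with locally integrable Fourier transforms and finite norm
\[
\|\phi\|_Y^2=\iint |A|^{1/2}|\hat\phi_0|^2+|A|^{-1/2}|\hat\phi_1|^2\,d\xi\,d\eta' .
\]
The energy norm of Craig and Weinstein is $\|\phi\|_X=\||A|^{1/4}\phi\|_Y$, so the linear theory is the same in the two norms. We use $Y$ because it embeds in the tempered distributions: $|A|^{-1/2}$ is locally integrable, whereas $|A|^{-1}$ is not.

Let $I$ be one of the intervals $[0,\infty)$, $(-\infty,0]$, $\R$. The corresponding linear constraint space $Y^I$ is, respectively,
\[
Y^S=\{\lambda\hat\phi_0+\hat\phi_1=0\text{ on }A<0\},\quad
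Y^U=\{\lambda\hat\phi_0-\hat\phi_1=0\text{ on }A<0\},\quad
Y^C=Y^S\cap Y^U .
\]
Let $\Pi^I$ be the orthogonal projection onto $Y^I$, and write $u[t]=(u(t),\partial_tu(t))$. For $\phi\in Y^I$, the free solution $v_\phi$ with data $\phi$ satisfies $\|v_\phi[t]\|_Y\le\|\phi\|_Y$ on $I$, with equality on $Y^C$. This is the theorem of Craig and Weinstein.

By a \emph{solution on $I$} we mean a real function $u\in L^p_{\rm loc}(I\times N)$ which satisfies \eqref{eq} in the interior in the sense of distributions, and for which $u[\cdot]\in C(I;Y)$. Its size is measured with the exponents
\[
q=p+1,\qquad q'=\frac qp,\qquad h=n-\frac{n-2}2\,q,\qquad \alpha=\frac h{p-1}.
\]
Note that $p\alpha=\alpha+h$. The condition $p\le p_c$ means $h\ge0$, and $p>p_S$ means $p\alpha<1$.

\begin{definition}
If $p=p_c$, let $W=1$. If $p<p_c$, let $\eps=\frac12\min(\alpha,1-p\alpha)$, let $e$ be the unit vector of the $t$-axis, and let
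\[
W(z)=\int_\R|Q(z-ce)|^{-\alpha-\eps}\,|c|^{2\eps-1}\,dc .
\]
For a finitely supported probability measure $\mu$ on $\R^n$, put $W_\mu=W*\mu$. The size of a function on $I\times N$ is
\[
\|u\|_*=\inf_\mu\|u\|_{S_\mu},\qquad \|u\|_{S_\mu}^q=\int|u|^q\,W_\mu^{-1}\,dz .
\]
\end{definition}

The size is invariant under translations and under the scaling of the equation $Pu=|u|^p$. For $|c|\le|Q(z)|/|z|$ one has $|Q(z-ce)|\le4|Q(z)|$, and therefore
\begin{equation}\label{Wlower}
W^{-1}\lesssim|Q|^{\alpha-\eps}|z|^{2\eps}\le|z|^{2\alpha}.
\end{equation}

Call $\phi$ \emph{regular} if $\hat\phi\in C_0^\infty(\{A\ne0\})$. Regular data are dense in $Y^I$. For regular $\phi\in Y^C$, the wave $v_\phi$ is the Fourier transform of a smooth density with compact support in the cone minus its vertex. Stationary phase on $S^{d_1-1}\times S^{d_2-1}$, followed by integration by parts in the radius, gives
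\begin{equation}\label{decay}
|v_\phi(z)|\le C_k(1+|z|)^{-(n-2)/2}\bigl(1+\bigl||x|-|y|\bigr|\bigr)^{-k}\qquad\text{for all }k.
\end{equation}
The decaying modes of regular data in $Y^S$ or $Y^U$ are rapidly decreasing on $I\times N$. Since $\alpha+\eps+h<1$, it follows from \eqref{Wlower} that $\|v_\phi\|_*<\infty$ for all regular $\phi\in Y^I$. When $p=p_c$, Theorem \ref{green} below gives $\|v_\phi\|_*\lesssim\|\phi\|_Y$ for all $\phi\in Y^I$.

\begin{theorem}\label{exist}
Assume \eqref{F}. There is $\delta_0>0$ with the following property. If $\delta\le\delta_0$, and $\phi\in Y^I$ is real with $\|v_\phi\|_*<\delta$, then there is exactly one solution $u$ on $I$ such that
\[
\Pi^Iu[0]=\phi,\qquad \|u\|_*<2\delta .
\]
As $t\to\pm\infty$ in $I$, one has $\|u[t]-v_{\phi^\pm}[t]\|_Y\to0$ for some $\phi^\pm\in Y^C$.
\end{theorem}

Thus the component of the data that was free in the linear problem is still free, and it determines the rest. The next theorem describes the dependence on this component.

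\begin{theorem}\label{stable}
Let $u,\tilde u$ be solutions on $I$ of size less than $2\delta\le2\delta_0$, and put $\psi=\Pi^I(u[0]-\tilde u[0])$. Then
\begin{equation}\label{main}
\sup_{t\in I}\bigl\|u[t]-\tilde u[t]-v_\psi[t]\bigr\|_Y\le C\delta^{p-1}\|\psi\|_Y .
\end{equation}
In particular,
\[
\sup_{t\in I}\|u[t]-\tilde u[t]\|_Y\le(1+C\delta^{p-1})\,\|u[0]-\tilde u[0]\|_Y .
\]
\end{theorem}

Let $\mathcal M^I$ be the set of Cauchy data of the solutions on $I$ of size less than $2\delta$. By \eqref{main} at $t=0$, it is the graph over a subset of $Y^I$ of a map with Lipschitz constant $C\delta^{p-1}$. It is invariant under evolution by any $t\in I$, because the size is translation invariant. The construction shows that on $\mathcal M^I$ the linear constraints $\lambda\hat u_0\pm\hat u_1=0$ are replaced by
\[
\lambda\hat u_0\pm\hat u_1=-\int_0^\infty e^{-\lambda s}\,\widehat{F(u)}(\pm s)\,ds\qquad\text{on }\{A<0\}.
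\]

For higher regularity, let $Y^m$ be the space of data whose $(x,y')$-derivatives of order at most $m$ lie in $Y$. Its norm dominates the higher energy norm $X^{m-1}$ of Craig and Weinstein.

\begin{corollary}\label{smooth}
In place of \eqref{F}, let $F$ be smooth and vanish at $0$ to an integer order $k\ge p_c$, with no restriction on its growth. Let $m\ge n$. Every real $\phi$ in a small ball of $Y^m\cap Y^I$ is the projection $\Pi^Iu[0]$ of a bounded solution on $I$, and the map $\phi\mapsto u[t]$ is Lipschitz in $Y^m$, uniformly in $t\in I$.
\end{corollary}

This covers cubic interactions for $n\ge4$ and quadratic ones for $n\ge6$. The three statements are proved in section 4.

\section{Weighted estimates in arbitrary signature}

\subsection{Weights centered at a point}

The kernel of $e^{isP}$ has modulus $C|s|^{-n/2}$. Since $n\ge3$, the fundamental solutions
\[
E_\pm f=(P\mp i0)^{-1}f=\pm i\int_0^\infty e^{\mp isP}f\,ds
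\]
are given by absolutely convergent integrals for $f\in C_0^\infty(\R^n)$. The following estimate has the exponents found by Georgiev, Lindblad and Sogge and by Tataru for the wave equation. It places no condition on the support of $f$.

\begin{theorem}\label{weighted}
Let $q$ be such that $h=n-\frac{n-2}2q$ lies in $(0,1)$, and let $0\le\gamma<1-h$. Then
\[
\bigl\||Q|^{\gamma/q}E_\pm f\bigr\|_{L^q}\lesssim\bigl\||Q|^{(\gamma+h)/q}f\bigr\|_{L^{q'}} .
\]
\end{theorem}

We deduce it from two estimates in $L^2$. The first is a Hardy inequality for the light cone. Its proof is an elementary instance of the majorization principle of Herz (1970).

\begin{lemma}\label{hardy}
Let $0<\beta<\frac12$, and let $R$ be $Q$ or $Q'$. Then $|R|^{-\beta}(1+i(P+\kappa))^{-1}$ is bounded on $L^2(\R^n)$, uniformly in $\kappa\in\R$.
\end{lemma}

\begin{proof}
Put $r=x_1+y_2$ and $r'=x_1-y_2$, and let $z''$ be the other coordinates. Then $R=rr'+R''(z'')$ and $P=-4\partial_r\partial_{r'}+P''$, where $P''$ acts on $z''$. Take the Fourier transform $r'\to\rho$ of $f$, and let $f^\natural(r,\rho)$ be its norm in $L^2(dz'')$. Since $e^{-isR''}$ and $e^{-isP''}$ are unitary,
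\[
(e^{-isR}f)^\natural(r,\rho)=f^\natural(r,\rho+sr),\qquad
(e^{-is(P+\kappa)}f)^\natural(r,\rho)=f^\natural(r-4s\rho,\rho).
\]
Let $J_r$ and $J_\rho$ denote convolution with $|\cdot|^{\beta-1}$ in the variable indicated. For $\theta>0$ we have $(\theta+iv)^{-\beta}=\Gamma(\beta)^{-1}\int_0^\infty s^{\beta-1}e^{-s\theta-isv}ds$. Minkowski's inequality then gives, uniformly in $\theta$,
\[
\bigl((\theta+iR)^{-\beta}(1+i(P+\kappa))^{-\beta}f\bigr)^\natural
\lesssim\bigl(|r|^{-\beta}J_r\bigr)\bigl(J_\rho|\rho|^{-\beta}\bigr)f^\natural .
\]
The operator $|r|^{-\beta}J_r$ is bounded on $L^2(\R)$ by Schur's test with the function $|r|^{-1/2}$, because $\beta<\frac12$. The second factor is its adjoint in the other variable. Let $\theta\to0$, and note that $(1+i(P+\kappa))^{\beta-1}$ is a contraction.
\end{proof}

Let $\one_a$ be the indicator function of the shell $\{a\le|Q|<2a\}$. The second estimate reflects the fact that $Q$ is an affine function along every null line.

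\begin{lemma}\label{shell}
Let $m$ be a Schwartz function on $\R$, and let $0<\beta<\frac12$. For $0<b\le a$ and $\sigma>0$,
\[
\|\one_b\,m(\sigma P)\one_a\|_{L^2\to L^2}\lesssim(b/a)^\beta\min(1,a/\sigma)^{2\beta}.
\]
\end{lemma}

\begin{proof}
By a dilation we may take $\sigma=1$. If $a\le1$, write $m(P)=(1+iP)^{-1}m_1(P)(1-iP)^{-1}$ with $m_1$ bounded. Lemma \ref{hardy}, applied on both sides, gives the bound $(ab)^\beta$, as required.

Now let $a\ge1$. The operator $\Lambda=z\cdot\nabla+n/2$ is skew-adjoint, and for smooth $\Phi$,
\begin{equation}\label{comm}
[P,\Lambda]=2P,\qquad[\Lambda,\Phi(Q)]=2Q\Phi'(Q),\qquad
[P,\Phi(Q)]=-2\bigl(\Phi'(Q)\Lambda+\Lambda\Phi'(Q)\bigr).
\end{equation}
It suffices to consider $f=Qg$ with $g\in C_0^\infty(\{a<|Q|<2a\})$ and $\|g\|_2=1$, so that $a\le\|f\|_2\le2a$. Put $w=m'(P)g$, which is a Schwartz function. The Fourier transform of the last identity in \eqref{comm} yields
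\begin{equation}\label{id}
m(P)f=Q\,m(P)g-4\Lambda w-4Pm''(P)g .
\end{equation}
This shows first that $\|\Lambda w\|_{L^2(|Q|\le8a)}\lesssim a$. Choose $0\le\chi\le1$ in $C_0^\infty(-8,8)$ with $\chi=1$ on $[-4,4]$, and set $u=\chi(Q/a)w$. By \eqref{comm},
\[
\|u\|_2+\|Pu\|_2\lesssim1,\qquad\|\Lambda u\|_2\lesssim a .
\]

We next use a multiplier of Morawetz type. Let $\Psi(r)=\chi(r/b)$, $\Phi(r)=\int_0^r\Psi$, and $B=\Phi(Q)\Lambda+\Lambda\Phi(Q)$. With $\Psi_2=(2r\partial_r)^2\Psi$, the relations \eqref{comm} give
\[
[P,B]=-8\Lambda\Psi(Q)\Lambda-2\Psi_2(Q)+2\bigl(\Phi(Q)P+P\Phi(Q)\bigr).
\]
Since $B$ is skew-adjoint,
\[
8\int\Psi(Q)|\Lambda u|^2=2\operatorname{Re}\langle Bu,Pu\rangle+2\int\Psi_2(Q)|u|^2-4\operatorname{Re}\langle\Phi(Q)Pu,u\rangle .
\]
We have $|\Phi|+|r\Psi|\lesssim b$, so the first and last terms on the right are $O(ab)$. The function $\Psi_2$ is bounded and supported in $|r|\le8b$, so the middle term is $O(b^{2\beta})$ by Lemma \ref{hardy}. As $u=w$ for $|Q|\le4a$, we obtain $\|\one_b\Lambda w\|_2\lesssim(ab)^{1/2}+b^\beta$.

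Return to \eqref{id}, and apply Lemma \ref{hardy} to its last term. This gives
\[
\|\one_bm(P)f\|_2\lesssim b+(ab)^{1/2}+b^\beta\lesssim a\,(b/a)^\beta\le(b/a)^\beta\|f\|_2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{weighted}]
A dyadic partition of unity in $s$ gives $E_\pm=\sum_{\sigma\in2^{\mathbb Z}}\sigma m(\sigma P)$. Here $m$ is a Schwartz function, and $\|m(\sigma P)\|_{L^1\to L^\infty}\lesssim\sigma^{-n/2}$. Choose $\beta$ with $\gamma+h<2\beta<1$. Since $1-\frac n2(1-\frac2q)=\frac hq$, Riesz--Thorin interpolation with Lemma \ref{shell} gives, for $b\le a$,
\[
\sum_\sigma\|\one_b\,\sigma m(\sigma P)\one_a\|_{L^{q'}\to L^q}
\lesssim\sum_\sigma\sigma^{h/q}\Bigl(\frac ba\Bigr)^{2\beta/q}\min\Bigl(1,\frac a\sigma\Bigr)^{4\beta/q}
\lesssim a^{h/q}\Bigl(\frac ba\Bigr)^{2\beta/q}.
\]
By duality, the same bound holds with $\one_a$ and $\one_b$ interchanged. After the weights are inserted, the block joining the dyadic shells $2^j$ and $2^k$ has norm at most $C2^{-|j-k|(2\beta-\gamma-h)/q}$. Young's inequality and the inclusion $\ell^{q'}\subset\ell^q$ complete the proof.
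\end{proof}

\subsection{Averaged weights}

Prescribing the center component of the data at $t=0$ introduces the Hilbert transform in $t$. The weight $|Q|^\alpha$ grows like $|t|^{2\alpha}$, which is too fast for that operator when $n$ is large and $p$ is near $p_S$. This is why $W$ is an average over the position of the vertex. Constants are independent of $\mu$ unless we say otherwise.

\begin{lemma}\label{W}
Let $p<p_c$, and put $\widetilde W(z)=\int|Q(z-ce)|^{-p\alpha-\eps}|c|^{2\eps-1}dc$. Then:
\begin{enumerate}
\item[(i)] $W_\mu^p\lesssim\widetilde W*\mu$;
\item[(ii)] $\|W_\mu^{p/2}(1+i\sigma(P+\kappa))^{-1}\|_{L^2\to L^2}\lesssim\sigma^{-p\alpha/2}$ for $\sigma>0$ and $\kappa\in\R$, and the integrals of $W_\mu^p$ over unit balls are bounded;
\item[(iii)] the Hilbert transform in $t$ is bounded on $S_\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $z$. Then $Q_c:=Q(z-ce)=-(c-c_1)(c-c_2)$, with possibly complex roots $t\pm\sqrt{Q'}$.

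(i) By Jensen's inequality it suffices to show that $W^p\lesssim\widetilde W$. By homogeneity we may assume $|c_1|\le|c_2|=1$. The region $|c|\ge2$ then contributes an amount comparable to $1$ to both $W$ and $\widetilde W$. On $|c|\le2$, consider $d\nu=|Q_c|^{-\eps}|c|^{2\eps-1}dc$. Its density is $O(|c-c_1|^{\eps-1}+|c|^{\eps-1})$ for $|c|\le\frac12$, and $O(|c-c_1|^{-2\eps}+|c-c_2|^{-2\eps})$ elsewhere. So $\nu$ has bounded mass, and H\"older's inequality gives $(\int|Q_c|^{-\alpha}d\nu)^p\lesssim\int|Q_c|^{-p\alpha}d\nu$.

(ii) By a dilation we may take $\sigma=1$. Put $s=p\alpha+\eps$, so that $2\eps<s<1$. We have $|Q_c|\ge|Q'|^{1/2}\min_j|c-c_j|$. Moreover $\int_{|c|\ge1}|c-c_j|^{-s}|c|^{2\eps-1}dc$ is bounded independently of $c_j$. Hence
\[
\widetilde W\lesssim\int_{|c|\le1}|Q_c|^{-s}|c|^{2\eps-1}dc+|Q'|^{-s/2}.
\]
Lemma \ref{hardy}, translation invariance and (i) now give $\int W_\mu^p|g|^2\lesssim\|(1+i(P+\kappa))g\|_2^2$. For the last assertion, let $g$ run over the translates of a bump function.

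(iii) On almost every line parallel to the $t$-axis, $W_\mu$ is a locally integrable positive superposition of translates of the Muckenhoupt $A_1$ weight $|t|^{2\eps-1}$. It is therefore an $A_1$ weight with no larger constant. Consequently $W_\mu^{-1}\in A_2\subset A_q$, uniformly in the line. The Hilbert transform is bounded on $L^q$ with an $A_q$ weight, with a bound depending only on $q$ and the $A_q$ constant (Hunt, Muckenhoupt \& Wheeden 1973). Integrate this bound over the lines.
\end{proof}

\subsection{The Green operator}

Solving $(\partial_t^2+A\mp i0)\hat u=\hat f$ shows that $E_\pm=E\pm iK_0$. The operators $E$ and $K_0$, and a third operator $K_1$, act on $\hat f(s)$ through the following kernels:
\[
\begin{array}{c|ccc}
 &E&K_0&K_1\\ \hline
A>0&\dfrac{\sin\omega|t-s|}{2\omega}&\dfrac{\cos\omega(t-s)}{2\omega}&\dfrac{\sin\omega(t-s)}{2\omega}\\[3mm]
A<0&-\dfrac{e^{-\lambda|t-s|}}{2\lambda}&0&0
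\end{array}
\]
Thus $K_1$ is $K_0$ followed by the Hilbert transform in $t$. Define
\[
Gf=Ef+K_1\bigl(\sgn(t)f\bigr).
\]
On $\{A>0\}$ this is the Duhamel integral $\int_0^t\omega^{-1}\sin\omega(t-s)\hat f(s)\,ds$. These formulae apply to test functions, and also to test functions cut off sharply in $t$. They show that $PGf=f$, and that
\begin{equation}\label{initial}
\Pi^I(Gf)[0]=0\qquad\text{if }f\text{ is supported in }I\times N .
\end{equation}

Fix $\mu$. Besides $S=S_\mu$, we use the spaces
\[
S^\flat=L^{q'}(W_\mu^{-1}dz),\qquad \V=L^{q/(p-1)}(W_\mu^{-1}dz),\qquad Z=L^q(W_\mu^{(p-1)/2}dz),
\]
and the dual $Z^*$ of $Z$ for the pairing $\int fg\,dz$. H\"older's inequality gives
\begin{equation}\label{holder}
\|Vu\|_{S^\flat}\le\|V\|_\V\|u\|_S,\qquad
\|Vu\|_{Z^*}\le\|V\|_\V\|u\|_Z,\qquad
\||u|^{p-1}\|_\V=\|u\|_S^{p-1}.
\end{equation}
By Lemma \ref{W}(ii), the norms of $S$, $S^\flat$ and $Z^*$ each control the $L^1$ norm on every unit ball. By \eqref{Wlower}, the elements of $Z$ are tempered.

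\begin{theorem}\label{green}
For $p_S<p\le p_c$ and $\phi\in Y^I$,
\[
\|Gf\|_S\lesssim\|f\|_{S^\flat},\qquad
\|Gf\|_Z+\sup_t\|Gf[t]\|_Y\lesssim\|f\|_{Z^*},\qquad
\|v_\phi\|_{Z(I\times N)}\lesssim\|\phi\|_Y .
\]
For $f\in Z^*$, the function $Gf[\cdot]$ is continuous in $Y$ and satisfies \eqref{initial}. As $t\to\pm\infty$ it is asymptotic in $Y$ to free solutions with data in $Y^C$.
\end{theorem}

\begin{proof}
Suppose first that $p<p_c$. Apply Theorem \ref{weighted} with $\gamma=\alpha+\eps$, which is allowed since $p\alpha+\eps<1$. In dual form, and with the vertex at any $z_0$, it reads
\[
\int|Q(z-z_0)|^{-p\alpha-\eps}|E_\pm f|^q\,dz
\lesssim\bigl\||Q(\cdot-z_0)|^{-(\alpha+\eps)/q}f\bigr\|_{L^{q'}}^q .
\]
Put $z_0=z_1+ce$ and integrate against $|c|^{2\eps-1}dc\,d\mu(z_1)$. Use Lemma \ref{W}(i) on the left. On the right use Minkowski's inequality, which applies since $q\ge q'$. The result is
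\[
\|W_\mu^{p/q}E_\pm f\|_{L^q}\lesssim\|W_\mu^{1/q}f\|_{L^{q'}} ,
\]
whose dual says that $E_\pm:S^\flat\to S$ is bounded.

For $p=p_c$ the same conclusion follows from the theorem of Kenig, Ruiz \& Sogge (1987). It states that, with $q=2n/(n-2)$,
\begin{equation}\label{KRS}
\|u\|_{L^q}\lesssim\|(P+b\cdot\nabla+c)u\|_{L^{q'}}
\end{equation}
for Schwartz functions $u$, uniformly in $b\in\mathbb C^n$ and $c\in\mathbb C$.

In both cases the Hilbert transform is bounded on $S$. Hence $E$, $K_0$ and $K_1$ all map $S^\flat$ to $S$. Each is its own adjoint up to sign. Interpolating halfway between this bound and its dual, with change of weights (Stein \& Weiss 1958), shows that each maps $Z^*$ to $Z$. This proves the two space-time bounds for $G$.

Evaluating $\langle K_0f,f\rangle$ by Plancherel's identity gives
\begin{equation}\label{osc}
\Bigl\|\omega^{-1/2}\int e^{\pm i\omega s}\hat f(s)\,ds\Bigr\|_{L^2(A>0)}\lesssim\|f\|_{Z^*}.
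\end{equation}
Next let $f$ be supported in $t>t_0$, and let $f^\sharp$ be its reflection in $t=t_0$. The kernels of $E$ and $K_1$ agree for $A>0$ and $t>s$, so
\begin{equation}\label{hyp}
\Bigl\|\lambda^{-1/2}\int e^{-\lambda|s-t_0|}\hat f(s)\,ds\Bigr\|_{L^2(A<0)}^2
=2\langle(K_1-E)f^\sharp,f\rangle\lesssim\|f\|_{Z^*}^2 .
\end{equation}
For the last inequality we replaced $\mu$ by the mean of $\mu$ and its reflection. The new weight is symmetric about $t=t_0$ and is at least $W_\mu/2$. The bound \eqref{hyp} holds in the same way for $f$ supported in $t<t_0$.

Applying \eqref{osc} and \eqref{hyp} to the restrictions of $f$ to time intervals bounds $\|Gf[t]\|_Y$. Their duals give the bound for $v_\phi$. The remaining assertions hold for test functions by dominated convergence, and they extend by density.
\end{proof}

The extensions of $G$ to $S^\flat$ and to $Z^*$ agree on the intersection, in which test functions are also dense.

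\section{Construction of the constraint}

In this section all norms are taken on $I\times N$, and arguments of $G$ are extended by zero. We begin by identifying the solutions in $S$, of any size, with the solutions of an integral equation.

\begin{lemma}\label{poly}
If $d\in S+Z$ is a polynomial in $t$, then $d=0$.
\end{lemma}

\begin{proof}
We may suppose that $I\supset[0,\infty)$. Write $d=d_1+d_2$ with $d_1\in S$ and $d_2\in Z$. Fix a ball $B\subset N$ and put $B_j=[j,j+1]\times B$. By \eqref{Wlower}, with a constant depending on $B$ and $\mu$,
\[
\|d\|_{L^1(B_j)}\lesssim\|d_1\|_{S(B_j)}+j^{h/q}\|d_2\|_{Z(B_j)},\qquad j\ge1 .
\]
The two sequences of norms on the right belong to $\ell^q$, and $h<1$. So the left side tends to zero along a subsequence. For a polynomial in $t$ this forces $d=0$ on $I\times B$.
\end{proof}

\begin{lemma}\label{integral}
Let $u\in S$ and $\phi\in Y^I$ be real. Then $u$ is a solution on $I$ with $\Pi^Iu[0]=\phi$ if and only if
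\begin{equation}\label{LP}
u=v_\phi+GF(u).
\end{equation}
In that case $u\in Z$ and $F(u)\in Z^*$.
\end{lemma}

\begin{proof}
Assume \eqref{LP}, and write $F(u)=Vu$ with $V\in\V$. Split $V=V_1+V_2$, where $\|V_1\|_\V$ is small and $V_2$ is bounded, with support in a bounded set on which $W_\mu^{\pm1}$ are bounded. Then $V_2u\in Z^*$, so
\[
g:=u-G(V_1u)=v_\phi+G(V_2u)
\]
lies in $S\cap Z$. By Theorem \ref{green} and \eqref{holder}, the Neumann series $u=\sum_k(GV_1)^kg$ converges in both spaces. Thus $u\in Z$ and $F(u)\in Z^*$. Theorem \ref{green} now shows that $u$ is a solution with $\Pi^Iu[0]=\phi$.

Conversely, let $u$ be such a solution, and put $d=u-v_\phi-GF(u)$. Then $d\in S+Z$ and $Pd=0$. For $f\in S^\flat$ and a Schwartz function $\psi$ on $N$,
\[
\partial_t^2\langle Gf(t),\psi\rangle=\langle f(t),\psi\rangle-\langle Gf(t),A\psi\rangle .
\]
So $\langle Gf(\cdot),\psi\rangle\in W^{2,1}_{\rm loc}\subset C^1$ depends continuously on $f\in S^\flat$. On the open set $\{A\ne0\}$, the linear relations between Cauchy data expressed by \eqref{initial} therefore hold for $f=F(u)$, in the sense of distributions. Hence they hold for $d[0]$.

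It follows that $\hat d=0$ on $\{A>0\}$. On $\{A<0\}$, the function $\hat d$ consists only of terms $a_\pm e^{\pm\lambda t}$ that grow on $I$. Their coefficients are $a_\pm=(2\lambda)^{-1}e^{\mp\lambda t}(\lambda\pm\partial_t)\hat d$. Testing this formula near time $t$ and letting $t\to\pm\infty$ shows that they vanish, because $d$ is tempered.

Thus $\hat d$ is supported in $\{A=0\}$. It has finite order, so $A^kd=0$ for some $k$, and then $\partial_t^{2k}d=0$. Lemma \ref{poly} gives $d=0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{exist} and \ref{stable}]
For $u,\tilde u\in S$ we have
\begin{equation}\label{V}
F(u)-F(\tilde u)=V(u-\tilde u),\qquad V=\int_0^1F'\bigl(\tilde u+s(u-\tilde u)\bigr)ds,
\end{equation}
and $\|V\|_\V\lesssim(\|u\|_S+\|\tilde u\|_S)^{p-1}$. Choose $\mu$ with $\|v_\phi\|_{S_\mu}<\delta$. For small $\delta$, Theorem \ref{green} shows that the right side of \eqref{LP} is a contraction of the ball of radius $3\delta/2$ in $S_\mu$. It preserves real functions. By Lemma \ref{integral}, its fixed point is a solution with the prescribed projection, and $F(u)\in Z^*$. The solution scatters by Theorem \ref{green}, since the part of $v_\phi[t]$ supported in $\{A<0\}$ tends to zero.

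Now let $u,\tilde u$ be as in Theorem \ref{stable}. Taking the mean of two measures, we find one $\mu$ for which both have norm less than $4\delta$ in $S_\mu$. By Lemma \ref{integral}, the difference $d=u-\tilde u$ belongs to $Z$ and satisfies
\[
d=v_\psi+G(Vd),\qquad\|V\|_\V\lesssim\delta^{p-1}.
\]
For small $\delta$ this gives $\|d\|_Z\lesssim\|\psi\|_Y$, and hence $\sup_t\|G(Vd)[t]\|_Y\lesssim\delta^{p-1}\|\psi\|_Y$. This is \eqref{main}. The case $\psi=0$ is the uniqueness assertion of Theorem \ref{exist}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{smooth}]
Use the exponent $p=p_c$, for which $S=Z=L^q$, $Z^*=L^{q'}$ and $\V=L^{n/2}$. Derivatives $\partial^\beta$ in $(x,y')$ commute with $G$. Put
\[
\|u\|_{(m)}=\sum_{|\beta|\le m}\|\partial^\beta u\|_{L^q}+\sup_{t\in I}\|u[t]\|_{Y^m}.
\]
The function $|A|^{-1/2}(1+|\xi|+|\eta'|)^{-m}$ is integrable. So the derivatives of $u$ of order at most $m/2$ are bounded by $C\|u\|_{(m)}$.

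Let $u,\tilde u$ have norms at most $\delta\le1$. The chain rule bounds $|\partial^\beta(F(u)-F(\tilde u))|$ by a sum of products of at least $k$ derivatives of $u$, $\tilde u$ and $u-\tilde u$. In each product, exactly one factor involves $u-\tilde u$, and at most one has order above $m/2$. A product of $k-1$ or more functions in $L^q\cap L^\infty$ lies in $L^{n/2}$, since $(k-1)n/2\ge q$. Theorem \ref{green} therefore gives
\[
\|GF(u)-GF(\tilde u)\|_{(m)}\lesssim\delta^{k-1}\|u-\tilde u\|_{(m)},\qquad
\|v_\phi\|_{(m)}\lesssim\|\phi\|_{Y^m}.
\]
The contraction principle applies to \eqref{LP} in this norm, and the fixed point is a Lipschitz function of $\phi$.
\end{proof}

\section{Failure of stability below the Strauss exponent}

With $\tilde u=0$, estimate \eqref{main} says that a small solution stays within $C\delta^{p-1}\|\phi\|_Y$ of the free wave $v_\phi$ for all time. One might hope to achieve this for smaller $p$ by choosing a different constraint or a different notion of size. The following theorem shows that no such choice exists.

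\begin{theorem}\label{fail}
Let $F(u)=|u|^p$ with $1<p<p_S$. Every solution $u$ on $[0,\infty)$, whatever its size and its Cauchy data, satisfies
\[
\limsup_{t\to\infty}\|u[t]-v_\phi[t]\|_Y\ge\|\phi\|_Y\qquad\text{for all }\phi\in Y^C .
\]
In particular, no solution scatters to a nonzero free wave.
\end{theorem}

\begin{proof}
We use the test function method (Mitidieri \& Pohozaev 2001). Let $B$ be a ball of radius $R/4$ whose double lies in $\{t>0\}$. Let $0\le\chi\le1$ be a standard cutoff, equal to one on $B$ and supported in its double. For an integer $l\ge2p'$ we have $|P\chi^l|\lesssim R^{-2}\chi^{l/p}$. Hence
\[
\int|u|^p\chi^l=\int u\,P\chi^l\lesssim R^{n/p'-2}\Bigl(\int|u|^p\chi^l\Bigr)^{1/p},
\]
which gives
\begin{equation}\label{universal}
\|u\|_{L^p(B)}\lesssim R^{\frac np-\frac2{p-1}} .
\end{equation}

Take regular $\psi\in Y^C$, and $0\le\vartheta\in C_0^\infty(1,2)$ with integral one. Consider
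\[
M(R)=R^{-1}\int\vartheta(t/R)\,\langle u[t],v_\psi[t]\rangle_Y\,dt .
\]
After an integration by parts in $t$,
\[
|M(R)|\lesssim R^{-1}\int_{R<t<2R}|u|\,\bigl(|\omega v_\psi|+R^{-1}|\omega^{-1}\partial_tv_\psi|\bigr)\,dz .
\]
Both $\omega v_\psi$ and $\omega^{-1}\partial_tv_\psi$ are free waves with regular data, so they obey \eqref{decay}. They are also rapidly decreasing in a region $|z|\ge Ct$, since $\nabla\omega$ is bounded on the support of $\hat\psi$. Cover the slab by balls as above. Boundedly many of them meet $\{|z|\le2CR\}$, and the others contribute less than any power of $R^{-1}$. H\"older's inequality then gives
\[
|M(R)|\lesssim R^{-1}\,R^{\frac np-\frac2{p-1}}\,R^{\frac{n-1}{p'}-\frac{n-2}2}
=R^{\frac{(n-2)p^2-np-2}{2p(p-1)}}\longrightarrow0 .
\]
Since $\langle v_\phi[t],v_\psi[t]\rangle_Y=\langle\phi,\psi\rangle_Y$ for all $t$, we conclude that
\[
|\langle\phi,\psi\rangle_Y|\le\|\psi\|_Y\limsup_{t\to\infty}\|u[t]-v_\phi[t]\|_Y .
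\]
The theorem follows because regular data are dense in $Y^C$.
\end{proof}

The same estimate shows that smallness cannot be dropped from Theorem \ref{exist}. Let $F(u)=|u|^p$ with any $p>1$, and let $I=\R$. Then \eqref{universal} bounds $u$ and $F(u)$ in $L^1$ on every unit ball, independently of the solution. By the equation, the pairing of $u(t)$ with a Schwartz function is then bounded in $W^{2,1}(-1,1)$. So $|\langle u[0],\psi\rangle_Y|\le C(\psi)$ for each regular $\psi\in Y^C$. Large multiples of a nonzero $\phi\in Y^C$ are therefore not of the form $\Pi^Iu[0]$.

\section{A variant of a uniqueness theorem of Kenig, Ruiz and Sogge}

Kenig, Ruiz \& Sogge (1987) deduced from \eqref{KRS} a theorem of unique continuation from half-spaces, for potentials in $L^{n/2}$. When $p<p_c$, our potentials belong instead to the weighted space $\V$. We extend their argument to this case, and find that determinism does not depend on smallness.

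\begin{theorem}\label{large}
Assume \eqref{F}.
\begin{enumerate}
\item[(i)] Two solutions on $I$ of finite size with the same Cauchy data coincide.
\item[(ii)] Let $u\in S_\mu$ be a solution on $I$. There are $\delta,C>0$, depending on $u$ and $\mu$, such that every solution $\tilde u$ with $\|\tilde u-u\|_{S_\mu}<\delta$ satisfies
\[
\sup_{t\in I}\|\tilde u[t]-u[t]\|_Y\le C\|\tilde u[0]-u[0]\|_Y .
\]
\end{enumerate}
\end{theorem}

The proof uses a Carleman estimate for $P_\tau=e^{-\tau t}Pe^{\tau t}$.

\begin{lemma}\label{carleman}
If $g\in Z(\R^n)$ and $P_\tau g\in Z^*$, then $\|g\|_Z\lesssim\|P_\tau g\|_{Z^*}$, uniformly in $\tau>0$.
\end{lemma}

\begin{proof}
The symbol of $P_\tau$ is $|\xi|^2-|\eta|^2+\tau^2+2i\tau\eta_1$. A tempered solution of $P_\tau g=0$ has Fourier support in $\{\eta_1=0\}$, so it is a polynomial in $t$. By Lemma \ref{poly}, it suffices to find a uniformly bounded right inverse $T:Z^*\to Z$. For $p=p_c$ this follows from \eqref{KRS}, because the Schwartz functions with Fourier support away from $\{\eta_1=0\}$ are dense in $L^{q'}$.

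For $p<p_c$, put $D_t=-i\partial_t$ and define, on test functions,
\[
T=\sum_\pm\mp i\int_0^\infty e^{\pm is(P+\tau^2)}\,e^{-2s\tau|D_t|}\,\one_{\{\pm D_t>0\}}\,ds .
\]
The kernel of the integrand is $O(s^{-n/2})$, uniformly in $\tau$. Indeed, the variables $(x,y')$ contribute $Cs^{-(n-1)/2}$, and the integral in $\eta_1$ is $O(s^{-1/2})$ by van der Corput's lemma. Thus the integral converges, and $P_\tau T$ is the identity.

Decompose $T=\sum_\sigma T_\sigma$ by a smooth dyadic partition of unity in $s$. Then $\|T_\sigma\|_{L^1\to L^\infty}\lesssim\sigma^{1-n/2}$. Integration by parts in $s$ shows that
\[
T_\sigma=\sigma\,(1+i\sigma(P+\tau^2))^{-1}B_\sigma\,(1-i\sigma(P+\tau^2))^{-1},
\]
where the $B_\sigma$ are uniformly bounded Fourier multipliers. Let $\chi_a$ be the indicator function of $\{a\le W_\mu^{-1/\alpha}<2a\}$. Lemma \ref{W}(ii) and interpolation give
\[
\sum_\sigma\|\chi_aT_\sigma\chi_b\|_{L^{q'}\to L^q}
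\lesssim\sum_\sigma\sigma^{h/q}\min\Bigl(1,\frac a\sigma,\frac b\sigma\Bigr)^{p\alpha/q}
\lesssim\min(a,b)^{h/q},
\]
since $0<h<p\alpha$. The weights of $Z$ and $Z^*$ multiply this block by $(ab)^{-h/2q}$. The blocks therefore decay geometrically away from the diagonal, and we sum them as in Theorem \ref{weighted}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
We first prove a linear statement. Suppose that $V\in\V$, $d\in Z$ and $d[\cdot]\in C(I;Y)$. Then
\begin{equation}\label{ucp}
Pd=Vd\quad\text{and}\quad d[0]=0\qquad\text{imply}\qquad d=0 .
\end{equation}
By reflection it is enough to consider $t>0$. Extend $d$ by zero to $t<0$; the equation then holds in $\R^n$. If $d\ne0$, let $t_0$ be the infimum of $t$ on its support. Choose $t_1>t_0$ so that $V$ has small norm on the slab $t_0<t<t_1$. Apply Lemma \ref{carleman} to $e^{-\tau t}d$, and use \eqref{holder} to absorb the contribution of this slab. We get
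\[
\|e^{-\tau(t-t_1)}d\|_Z\lesssim\|Vd\|_{Z^*}.
\]
As $\tau\to\infty$ this forces $d=0$ for $t<t_1$, which contradicts the choice of $t_0$.

For (i), take a measure $\mu$ common to both solutions. By Lemma \ref{integral} and \eqref{V}, statement \eqref{ucp} applies to their difference.

For (ii), put $V_0=F'(u)$. We claim that $V_0GV_0:Z\to Z^*$ is compact. Approximating $V_0$ as in the proof of Lemma \ref{integral}, we need only show that $\chi G\chi$ is compact on $L^2$ for $\chi\in C_0^\infty$.

For a measure $M$ in the full frequency space, $\|\chi M(D)\chi\|$ is bounded by a constant times the supremum of $|M|(B)$ over unit balls $B$. This follows from the Cauchy--Schwarz inequality for the convolution with the Fourier transform of $\chi$. A compactly supported $M$ gives a smooth kernel. Hence $\chi M(D)\chi$ is compact whenever $|M|(B)\to0$ as $B$ tends to infinity. This applies to the symbol of $K_1$, which is a multiple of $\sgn(\eta_1)\,\delta(|\xi|^2-|\eta|^2)$. It also applies to each term $\sigma m(\sigma P)$ of $E_\pm$, and these terms are summable because $\|\chi\,\sigma m(\sigma P)\chi\|\lesssim\min(\sigma,\sigma^{1-n/2})$. The claim follows, and so $(GV_0)^2$ is compact on $Z$.

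Suppose that (ii) fails along solutions $u_j\to u$ in $S_\mu$. Let $d_j=(u_j-u)/\|u_j-u\|_Z$ and $\phi_j=\Pi^Id_j[0]$. Then
\[
d_j=v_{\phi_j}+G(V_jd_j),
\]
where $V_j\to V_0$ in $\V$ by \eqref{F} and \eqref{V}. Theorem \ref{green} shows that $\sup_t\|d_j[t]\|_Y\lesssim\|d_j[0]\|_Y+1$. So the failure of (ii) means that $d_j[0]\to0$.

It follows that $(1-GV_0)d_j\to0$ in $Z$, and hence that $d_j-(GV_0)^2d_j\to0$. By compactness, a subsequence converges in $Z$ to some $d$ of norm one. This limit satisfies $d=G(V_0d)$ and $d[0]=\lim(d_j[0]-\phi_j)=0$, which contradicts \eqref{ucp}.
\end{proof}

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Craig, W. \& Weinstein, S. 2009 On determinism and well-posedness in multiple time dimensions. \emph{Proc. R. Soc. A} \textbf{465}, 3023--3046. arXiv:0812.0210.

D'Ancona, P., Georgiev, V. \& Kubo, H. 2001 Weighted decay estimates for the wave equation. \emph{J. Differential Equations} \textbf{177}, 146--208.

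Demchenko, M. N. 2022 Asymptotic properties of solutions to a certain ultrahyperbolic equation. arXiv:2210.17413.

Demchenko, M. N. 2024 Existence of a solution to the scattering problem for the ultrahyperbolic equation. arXiv:2410.20093.

Georgiev, V., Lindblad, H. \& Sogge, C. D. 1997 Weighted Strichartz estimates and global existence for semilinear wave equations. \emph{Amer. J. Math.} \textbf{119}, 1291--1319.

Herz, C. 1970 Sur le ph\'enom\`ene de Kunze--Stein. \emph{C. R. Acad. Sci. Paris S\'er. A} \textbf{271}, 491--493.

Hunt, R., Muckenhoupt, B. \& Wheeden, R. 1973 Weighted norm inequalities for the conjugate function and Hilbert transform. \emph{Trans. Amer. Math. Soc.} \textbf{176}, 227--251.

Jena, V. K. 2024 Uniqueness of solution for ultrahyperbolic equations with lower order terms. arXiv:2412.02428.

John, F. 1979 Blow-up of solutions of nonlinear wave equations in three space dimensions. \emph{Manuscripta Math.} \textbf{28}, 235--268.

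Kenig, C. E., Ruiz, A. \& Sogge, C. D. 1987 Uniform Sobolev inequalities and unique continuation for second order constant coefficient differential operators. \emph{Duke Math. J.} \textbf{55}, 329--347.

Mitidieri, E. \& Pohozaev, S. I. 2001 A priori estimates and blow-up of solutions to nonlinear partial differential equations and inequalities. \emph{Proc. Steklov Inst. Math.} \textbf{234}, 1--362.

Sideris, T. C. 1984 Nonexistence of global solutions to semilinear wave equations in high dimensions. \emph{J. Differential Equations} \textbf{52}, 378--406.

Stein, E. M. \& Weiss, G. 1958 Interpolation of operators with change of measures. \emph{Trans. Amer. Math. Soc.} \textbf{87}, 159--172.

Strauss, W. A. 1981 Nonlinear scattering theory at low energy. \emph{J. Funct. Anal.} \textbf{41}, 110--133.

Strichartz, R. S. 1977 Restrictions of Fourier transforms to quadratic surfaces and decay of solutions of wave equations. \emph{Duke Math. J.} \textbf{44}, 705--714.

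Tataru, D. 2001 Strichartz estimates in the hyperbolic space and global existence for the semilinear wave equation. \emph{Trans. Amer. Math. Soc.} \textbf{353}, 795--807.

Tegmark, M. 1997 On the dimensionality of spacetime. \emph{Class. Quantum Grav.} \textbf{14}, L69--L75.
\par}

\end{document}
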